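\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pom}{\mathsf{Pom}_\Sigma}
\newcommand{\terms}{\mathcal{T}_\Sigma}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\mset}[1]{\{\mskip-4mu|#1|\mskip-4mu\}}
\newcommand{\trace}[1]{\xrightarrow{#1}_A}
\newcommand{\act}{\triangleright}

\title{Forks as Letters\\
{\Large A Short Proof of the Kleene Theorem for Pomset Languages}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pomset automata are an operational model for programs with fork/join concurrency.
Kapp\'e, Brunet, Luttik, Silva and Zanasi proved that the finite fork-acyclic ones, and more generally the bounded ones, accept exactly the series-rational pomset languages.
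We give a short proof of this theorem.
A pomset automaton can be read as a deterministic word automaton in which forks are letters, and its pomset languages arise from its word languages by a substitution.
From expressions to automata, it then suffices to take a disjoint union of word automata, one for each subexpression; from automata to expressions, it suffices to substitute into an ordinary rational expression.
\end{abstract}

\section{Introduction}

At CONCUR'17, Kapp\'e, Brunet, Luttik, Silva and Zanasi~\cite{kblsz17} proposed \emph{pomset automata} as a step towards an operational account of Concurrent Kleene Algebra~\cite{hmsw09}.
Besides reading letters, such an automaton can fork into two threads, and resume once both have accepted.
Their main result is a Kleene theorem: rational expressions extended with parallel composition describe the same languages as finite pomset automata whose forks are not recursive.

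Most of their proof concerns the translation of expressions to automata.
It builds an infinite automaton from Brzozowski derivatives~\cite{brzozowski64}, and determines its languages through five lemmas that take traces apart and three that put them together.
It then passes to a quotient, bounds that quotient, and extracts a finite part.
Later versions, for variants of the model, also proceed by derivatives~\cite{kblsz19,kblsz21}.

\medskip
We show that this analysis can be avoided.
The two transition functions of a pomset automaton together form a deterministic word automaton, whose letters are actions and forks.
The pomset language of a state is the image of its word language under a substitution (Lemma~\ref{lemma:words}).
Likewise, the language of an expression is the image of a rational word language (Lemma~\ref{lemma:flattening}).
Substitutions commute with union, concatenation and star, so these operators are left to Kleene's theorem for words.
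Parallel composition needs a single identity, which separates out the cases where an operand is empty.

We keep the model of~\cite{kblsz17}, including its deterministic transition functions and its syntactic notion of fork-acyclicity, and we cover infinite bounded automata as well as finite ones.
The only outside result we use is Kleene's theorem for words, and we include its textbook proof.
The devices involved have precedents, which are credited in Section~\ref{section:discussion}.

Section~\ref{section:preliminaries} fixes notation.
Section~\ref{section:automata} recalls pomset automata, states the theorem and sets up the passage to words.
The two translations occupy Sections~\ref{section:e-to-a} and~\ref{section:a-to-e}.
Sections~\ref{section:discussion} and~\ref{section:further} treat earlier and further work.
Appendix~\ref{appendix:derivatives}, on which nothing else depends, shows that the same method also recovers the results of~\cite{kblsz17} about derivatives.

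\section{Preliminaries}\label{section:preliminaries}

Fix a finite alphabet $\Sigma$.
For a set $S$, the two-element multisets $\mset{r,s}$ with $r,s\in S$ form the set $\binom{S}{2}$, which we take to be disjoint from $\Sigma$.
A \emph{strict order} is an irreflexive and transitive relation; it is \emph{well-founded} if it has no infinite descending chain.

\subsection{Pomsets and pomset languages}

A \emph{pomset}~\cite{gischer88} is a finite $\Sigma$-labelled poset, taken up to isomorphism.
We write $\pom$ for the set of pomsets, $1$ for the empty pomset, and $a$ for the one-point pomset labelled $a\in\Sigma$.
The \emph{parallel composition} $U\parallel V$ is the disjoint union of $U$ and $V$.
The \emph{sequential composition} $U\cdot V$ is the disjoint union in which, additionally, all of $U$ lies below all of $V$.
Both operations are associative with unit $1$, and $\parallel$ is commutative.

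A \emph{pomset language} is a subset of $\pom$.
The compositions extend to languages elementwise, and $\mathcal U^*=\bigcup_{n\geq0}\mathcal U^n$, where $\mathcal U^0=\{1\}$ and $\mathcal U^{n+1}=\mathcal U\cdot\mathcal U^n$.
We abbreviate $\mathcal U-\{1\}$ to $\mathcal U^\circ$.

\subsection{Series-rational expressions}

\begin{definition}
The set $\terms$ of \emph{series-rational expressions} is given by
\[ e,f ::= 0 \mid 1 \mid a\in\Sigma \mid e+f \mid e\cdot f \mid e\parallel f \mid e^*. \]
The language $\sem{e}$ is obtained by reading $0$, $1$ and $a$ as $\emptyset$, $\{1\}$ and $\{a\}$, reading $+$ as union, and reading the other operators as above.
Languages of the form $\sem e$ are called \emph{series-rational}.
\end{definition}

\subsection{Words and substitutions}

Let $\Delta$ be a set of letters, and write $\varepsilon$ for the empty word.
A subset of $\Delta^*$ is \emph{rational} if it can be built from $\emptyset$, $\{\varepsilon\}$ and single letters by union, concatenation and star.
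A \emph{DFA} is a deterministic finite word automaton with a total transition function.

\begin{theorem}[Kleene~\cite{kleene56}]\label{theorem:words}
Let $\Delta$ be finite.
A language $K\subseteq\Delta^*$ is rational if and only if it is accepted by a DFA.
In that case $K-\{\varepsilon\}$ is rational too.
\end{theorem}
\noindent
The usual proof is recalled in Appendix~\ref{appendix:words}.

A \emph{substitution} $\sigma$ assigns a pomset language to each letter of $\Delta$.
It extends to words and word languages by $\sigma(\varepsilon)=\{1\}$, $\sigma(x_1\cdots x_n)=\sigma(x_1)\cdots\sigma(x_n)$ and $\sigma(K)=\bigcup_{w\in K}\sigma(w)$.
Since sequential composition of languages distributes over unions,
\begin{equation}\label{eq:hom}
\sigma(K\cup M)=\sigma(K)\cup\sigma(M),\qquad
\sigma(KM)=\sigma(K)\cdot\sigma(M),\qquad
\sigma(K^*)=\sigma(K)^*.
\end{equation}
In particular, if $K\subseteq\Delta^*$ is rational and $\sigma(x)$ is series-rational for all $x\in\Delta$, then $\sigma(K)$ is series-rational.

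\section{Pomset automata}\label{section:automata}

The next two definitions are those of~\cite{kblsz17}.

\begin{definition}\label{definition:pa}
A \emph{pomset automaton} (PA) $A=\langle Q,\delta,\gamma,F\rangle$ consists of a set of states $Q$, a set of accepting states $F\subseteq Q$, and functions $\delta:Q\times\Sigma\to Q$ and $\gamma:Q\times\binom Q2\to Q$.
It has a designated \emph{sink} $\bot\in Q-F$, all of whose transitions lead to $\bot$.
Its \emph{traces} are generated by the rules
\[
\frac{}{q\trace{a}\delta(q,a)}
\qquad\quad
\frac{q\trace{U}q''\qquad q''\trace{V}q'}{q\trace{U\cdot V}q'}
\qquad\quad
\frac{r\trace{U}r'\in F\qquad s\trace{V}s'\in F}{q\trace{U\parallel V}\gamma(q,\mset{r,s})}
\]
The language $L_A(q)$ consists of the labels of traces from $q$ to accepting states, together with $1$ if $q\in F$.
We say that $A$ \emph{accepts} each of the languages $L_A(q)$.
\end{definition}

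Trace labels are never empty, so $L_A(q)^\circ$ is exactly the set of labels of traces from $q$ into $F$.

\begin{definition}\label{definition:bounded}
The \emph{support} $\pi_A(q)$ is the set of all $\mset{r,s}$ such that none of $r$, $s$ and $\gamma(q,\mset{r,s})$ is $\bot$.
A \emph{successor} of $q$ is a state $\delta(q,a)$ with $a\in\Sigma$, or a state $\gamma(q,\phi)$ with $\phi\in\pi_A(q)$.
The \emph{reach} $\rho_A(q)$ is the least set that contains $q$ and is closed under successors.\footnote{The last rule for the reach is printed in~\cite{kblsz17} with $\pi_A(q)$ in place of $\pi_A(q')$. We follow the reading used in the proofs there.}
We call $A$ \emph{fork-acyclic} if $Q$ carries a \emph{fork hierarchy}, that is, a strict order $\prec$ such that
\begin{enumerate}
\item[(H1)] if $\mset{r,s}\in\pi_A(q)$, then $r,s\prec q$;
\item[(H2)] if $q'$ is a successor of $q$ and $r\prec q'$, then $r\prec q$.
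\end{enumerate}
We call $A$ \emph{bounded} if, moreover, $\prec$ is well-founded and all sets $\pi_A(q)$ and $\rho_A(q)$ are finite.
\end{definition}

Our goal is the following result.

\begin{theorem}[Kleene theorem for pomset languages~\cite{kblsz17}]\label{theorem:main}
For a pomset language $\mathcal U$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mathcal U$ is series-rational;
\item[(ii)] $\mathcal U$ is accepted by a finite fork-acyclic PA;
\item[(iii)] $\mathcal U$ is accepted by a bounded PA.
\end{enumerate}
\end{theorem}

A finite fork-acyclic PA is bounded, so (ii) implies (iii).
Theorem~\ref{theorem:e-to-a} will show that (i) implies (ii), and Theorem~\ref{theorem:a-to-e} that (iii) implies (i).

\subsection{Forks as letters}

We now regard the elements of $\binom Q2$, which we call \emph{forks}, as additional letters.

\begin{definition}\label{definition:words}
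Let $\Gamma_A=\Sigma\cup\binom Q2$.
Put $q\act a=\delta(q,a)$ for $a\in\Sigma$ and $q\act\phi=\gamma(q,\phi)$ for $\phi\in\binom Q2$, and extend $\act$ to words, one letter at a time.
The \emph{word language} of $q$ is $W_A(q)=\{w\in\Gamma_A^*: q\act w\in F\}$.
The substitution $\sigma_A$ on $\Gamma_A$ is given by
\[ \sigma_A(a)=\{a\},\qquad \sigma_A(\mset{r,s})=L_A(r)^\circ\parallel L_A(s)^\circ. \]
\end{definition}

The next lemma is all that we need to know about traces.

\begin{lemma}\label{lemma:words}
For every state $q$, we have $L_A(q)^\circ=\sigma_A(W_A(q)-\{\varepsilon\})$ and $L_A(q)=\sigma_A(W_A(q))$.
\end{lemma}
\begin{proof}
The first and third rules of Definition~\ref{definition:pa} together say precisely that $q\trace{U}q\act x$ whenever $x\in\Gamma_A$ and $U\in\sigma_A(x)$.
The second rule concatenates traces.
Hence $q\trace{U}q'$ if and only if $U\in\sigma_A(w)$ for some non-empty word $w$ with $q\act w=q'$: from left to right by induction on the derivation, and from right to left by induction on $w$.
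Letting $q'$ range over $F$ gives the first equality.
The second follows because $1\in L_A(q)$ and $\varepsilon\in W_A(q)$ are both equivalent to $q\in F$.
\end{proof}

\section{Expressions to automata}\label{section:e-to-a}

\subsection{Flattening}

We first turn an expression into a word language, in which a parallel composition is read as one letter.
For a set $X$, let $e\star X$ be $X$ if $1\in\sem e$, and $\emptyset$ otherwise.

\begin{definition}\label{definition:flattening}
The \emph{flattening} of $e\in\terms$ is the word language $K_e$ over $\Sigma\cup\binom{\terms}{2}$ given by
\begin{gather*}
K_0=\emptyset,\qquad K_1=\{\varepsilon\},\qquad K_a=\{a\},\qquad
K_{e+f}=K_e\cup K_f,\qquad K_{e\cdot f}=K_eK_f,\qquad K_{e^*}=K_e^*,\\
K_{e\parallel f}=\bigl\{\mset{e,f}\bigr\}\;\cup\; e\star K_f\;\cup\; f\star K_e.
\end{gather*}
The substitution $\tau$ is given by $\tau(a)=\{a\}$ and $\tau(\mset{e,f})=\sem e^\circ\parallel\sem f^\circ$.
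\end{definition}

By construction, $K_e$ is a rational language over the finite alphabet
\[ \Delta_e=\Sigma\cup\bigl\{\mset{g,h}: g\parallel h\text{ is a subexpression of }e\bigr\}, \]
where $e$ counts as a subexpression of itself.
For instance, $(a\cdot(b^*\parallel c))^*$ flattens to $\{a\phi,ac\}^*$ with $\phi=\mset{b^*,c}$.
The word $ac$ accounts for the case where the thread $b^*$ does nothing.

\begin{lemma}\label{lemma:flattening}
For every $e\in\terms$, we have $\tau(K_e)=\sem e$.
\end{lemma}
\begin{proof}
We use induction on $e$.
The cases $0$, $1$ and $a$ are immediate, and~\eqref{eq:hom} settles sum, sequential composition and star.
For parallel composition, the induction hypothesis gives
\[ \tau(K_{e\parallel f})=(\sem e^\circ\parallel\sem f^\circ)\;\cup\; e\star\sem f\;\cup\; f\star\sem e. \]
The three terms collect the pomsets $U\parallel V$, with $U\in\sem e$ and $V\in\sem f$, for which respectively neither operand is empty, $U$ is empty, and $V$ is empty.
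Their union is $\sem e\parallel\sem f$.
\end{proof}

\subsection{Assembling the automaton}

We now place DFAs for the flattenings side by side.
Naming their initial states after expressions makes each letter $\mset{g,h}$ a fork of the resulting PA.

\begin{theorem}\label{theorem:e-to-a}
For every $e\in\terms$, some finite fork-acyclic PA accepts $\sem e$.
\end{theorem}
\begin{proof}
For each subexpression $f$ of $e$, Theorem~\ref{theorem:words} provides a DFA $D_f$ over $\Delta_f$ that accepts $K_f$.
Rename states so that the state sets $Q_f$ are pairwise disjoint, and the initial state of $D_f$ is $f$ itself.
Let $Q$ be the union of the $Q_f$ and a new sink $\bot$, and note that $\Delta_f\subseteq\Sigma\cup\binom Q2$.
Define a finite PA $A$ on $Q$ as follows.
The accepting states are those of the $D_f$.
If $q\in Q_f$ and $x\in\Delta_f$, then $q\act x$ is as in $D_f$; all other transitions lead to $\bot$.
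Thus $W_A(f)=K_f$.

Put $r\prec q$ when $r\in Q_g$ and $q\in Q_f$ for a proper subexpression $g$ of $f$.
This is a strict order.
It satisfies (H1), because the support of a state in $Q_f$ lies in $\Delta_f$, whose forks consist of proper subexpressions of $f$.
It satisfies (H2), because a successor of $q$ is either $\bot$, which has nothing below it, or lies in the same $Q_f$ as $q$.
So $A$ is fork-acyclic.

Finally, we show $L_A(f)=\sem f$ by induction on the subexpression $f$.
The forks in $\Delta_f$ consist of proper subexpressions of $f$, so by the induction hypothesis $\sigma_A$ and $\tau$ agree on $\Delta_f$.
Lemmas~\ref{lemma:words} and~\ref{lemma:flattening} now give
\[ L_A(f)=\sigma_A(K_f)=\tau(K_f)=\sem f. \]
In particular, $L_A(e)=\sem e$.
\end{proof}

\section{Automata to expressions}\label{section:a-to-e}

For the converse, we observe that only a finite part of the word automaton matters to a given state, and that the forks in this part start lower in the hierarchy.

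\begin{theorem}\label{theorem:a-to-e}
If $A$ is a bounded PA, then $L_A(q)$ is series-rational for every state $q$.
\end{theorem}
\begin{proof}
Since $L_A(q)$ is $L_A(q)^\circ$ or $L_A(q)^\circ\cup\{1\}$, it suffices to treat $L_A(q)^\circ$.
We do so by induction along the well-founded fork hierarchy $\prec$.
By boundedness, the alphabet
\[ \Delta=\Sigma\cup\bigcup_{p\in\rho_A(q)}\pi_A(p) \]
is finite.
If $\mset{r,s}\in\pi_A(p)$ with $p\in\rho_A(q)$, then $r,s\prec p$ by (H1), and so $r,s\prec q$ by repeated use of (H2).
The induction hypothesis therefore makes $\sigma_A(x)$ series-rational for every $x\in\Delta$.

Call a letter \emph{live} unless it is a fork containing $\bot$.
All letters of $\Delta$ are live.
The other way round, a letter $x$ that is not live has $\sigma_A(x)=\emptyset$, since $L_A(\bot)=\emptyset$ by Lemma~\ref{lemma:words}.
By the definitions of support and reach,
\begin{equation}\label{eq:live}
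\text{if $p\in\rho_A(q)$, $x$ is live and $p\act x\neq\bot$, then $x\in\Delta$ and $p\act x\in\rho_A(q)$.}
\end{equation}
Hence the finite set $\rho_A(q)\cup\{\bot\}$ is closed under the letters of $\Delta$.
With initial state $q$, it forms a DFA that accepts $W_A(q)\cap\Delta^*$.
By Theorem~\ref{theorem:words}, the language $K=(W_A(q)\cap\Delta^*)-\{\varepsilon\}$ is rational.

Now let $w\in W_A(q)$ with $\sigma_A(w)\neq\emptyset$.
All letters of $w$ are live, and no prefix of $w$ leads from $q$ to $\bot$.
Applying~\eqref{eq:live} letter by letter shows that $w\in\Delta^*$.
Lemma~\ref{lemma:words} thus gives $L_A(q)^\circ=\sigma_A(K)$, which is series-rational by~\eqref{eq:hom}.
\end{proof}

This completes the proof of Theorem~\ref{theorem:main}.

\section{Discussion}\label{section:discussion}

The closest work is that of Kapp\'e et al.
Besides the original paper~\cite{kblsz17}, they gave a version with the parallel star~\cite{kblsz19}, and a version for non-deterministic automata with forks of any arity, based on Antimirov derivatives~\cite{kblsz21}.
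Several of our ingredients can be found there.
Both later papers decompose traces into unit steps, which is one half of Lemma~\ref{lemma:words}.
The clause for $K_{e\parallel f}$ is modelled on the parallel derivative in~\cite{kblsz17}.
Section~\ref{section:a-to-e} follows their induction along the fork hierarchy, except that we apply the word theorem where they adapt state elimination to pomsets.
The main gain is in Section~\ref{section:e-to-a}.
There the automaton is finite from the outset, its hierarchy is the subexpression order, and its correctness is a chain of three equalities.
No derivatives, congruence, quotient or operator-by-operator analysis of traces is needed.

Treating subterms as letters is also a known device.
Laurence and Struth~\cite{ls17} use it to reduce the equational theory of pomset languages to those of regular and commutative regular languages, and substitutions from words to pomsets serve to decide equivalence in~\cite{kblsz21}.
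The latter are required to send distinct letters to disjoint sets of sequentially prime pomsets, so that they preserve intersection and difference.
A Kleene theorem needs only~\eqref{eq:hom}, which holds for every substitution.
It therefore does not matter that a pomset may arise from several words, and we never use unique factorisation of pomsets.
Word automata have similarly been used to obtain expressions from higher-dimensional automata; see~\cite{bdfz26}.
A family of word automata that call one another goes back at least to recursive transition networks~\cite{woods70}.

Series-rational expressions, and the first Kleene theorem for them, are due to Lodaya and Weil~\cite{lw00}; see also Jipsen and Moshier~\cite{jm16}.
Their branching automata are non-deterministic, are built from expressions in the style of Thompson, and are restricted by a condition on runs.
Bedon~\cite{bedon21} compares branching automata with pomset automata.
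In our construction, the deterministic transitions required by Definition~\ref{definition:pa} are inherited from the DFAs, and the syntactic restriction is read off from the way they are assembled.

One advantage of derivatives is that they allow an automaton to be explored lazily.
Appendix~\ref{appendix:derivatives} shows that the derivatives of~\cite{kblsz17} are ordinary word derivatives of a flattening, which gives short proofs of their soundness and boundedness.

\section{Further work}\label{section:further}

Lemma~\ref{lemma:words} does not assume fork-acyclicity.
It may therefore also shorten the treatment of the parallel star in~\cite{kblsz19}, where some recursive forks are allowed; we have not carried this out.
The exchange law of Concurrent Kleene Algebra seems to call for a further idea, since it lets the contents of neighbouring forks interact, whereas a substitution treats each letter separately.

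\begin{thebibliography}{99}

\bibitem{bdfz26}
H.~Bazille, J.~Dubut, U.~Fahrenberg and K.~Ziemia\'nski.
Variants of higher-dimensional automata.
arXiv:2601.17537, 2026.

\bibitem{bedon21}
N.~Bedon.
Branching automata and pomset automata.
In \emph{FSTTCS 2021}, LIPIcs 213, 37:1--37:13.

\bibitem{brzozowski64}
J.~A. Brzozowski.
Derivatives of regular expressions.
\emph{J. ACM} 11(4):481--494, 1964.

\bibitem{gischer88}
J.~L. Gischer.
The equational theory of pomsets.
\emph{Theoret. Comput. Sci.} 61:199--224, 1988.

\bibitem{hmsw09}
C.~A.~R. Hoare, B.~M\"oller, G.~Struth and I.~Wehrman.
Concurrent Kleene algebra.
In \emph{CONCUR 2009}, 399--414.

\bibitem{jm16}
P.~Jipsen and M.~A. Moshier.
Concurrent Kleene algebra with tests and branching automata.
\emph{J. Log. Algebr. Methods Program.} 85(4):637--652, 2016.

\bibitem{kblsz17}
T.~Kapp\'e, P.~Brunet, B.~Luttik, A.~Silva and F.~Zanasi.
Brzozowski goes concurrent: a Kleene theorem for pomset languages.
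In \emph{CONCUR 2017}, LIPIcs 85. Extended version: arXiv:1704.07199.

\bibitem{kblsz19}
T.~Kapp\'e, P.~Brunet, B.~Luttik, A.~Silva and F.~Zanasi.
On series-parallel pomset languages: rationality, context-freeness and automata.
\emph{J. Log. Algebr. Methods Program.} 103:130--153, 2019. arXiv:1812.03058.

\bibitem{kblsz21}
T.~Kapp\'e, P.~Brunet, B.~Luttik, A.~Silva and F.~Zanasi.
Equivalence checking for weak bi-Kleene algebra.
\emph{Log. Methods Comput. Sci.} 17(3:19), 2021. arXiv:1807.02102.

\bibitem{kleene56}
S.~C. Kleene.
Representation of events in nerve nets and finite automata.
In \emph{Automata Studies}, 3--41. Princeton University Press, 1956.

\bibitem{ls17}
M.~R. Laurence and G.~Struth.
Completeness theorems for pomset languages and concurrent Kleene algebras.
arXiv:1705.05896, 2017.

\bibitem{lw00}
K.~Lodaya and P.~Weil.
Series-parallel languages and the bounded-width property.
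\emph{Theoret. Comput. Sci.} 237:347--380, 2000.

\bibitem{my60}
R.~McNaughton and H.~Yamada.
Regular expressions and state graphs for automata.
\emph{IRE Trans. Electronic Computers} 9(1):39--47, 1960.

\bibitem{woods70}
W.~A. Woods.
Transition network grammars for natural language analysis.
\emph{Commun. ACM} 13(10):591--606, 1970.

\end{thebibliography}

\appendix

\section{Kleene's theorem for words}\label{appendix:words}

The following argument is standard~\cite{brzozowski64,my60}.

\begin{proof}[Proof of Theorem~\ref{theorem:words}]
Write $w^{-1}K=\{v:wv\in K\}$.
Taking such quotients commutes with union, and for $w\neq\varepsilon$ we have
\[
w^{-1}(KM)=(w^{-1}K)M\cup\bigcup_{w=uv,\ u\in K}v^{-1}M,
\qquad
w^{-1}(K^*)=\bigcup_{w=uv,\ u\in K^*,\ v\neq\varepsilon}(v^{-1}K)K^*.
\]
By induction, a rational language $K$ has finitely many quotients.
They form a DFA for $K$, with initial state $K$, transitions $M\mapsto x^{-1}M$, and $M$ accepting when $\varepsilon\in M$.

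Conversely, take a DFA for $K$ with states $1,\dots,n$ and initial state $1$.
Let $R^k_{ij}$ be the set of non-empty words that lead from $i$ to $j$ with all intermediate states at most $k$.
Each $R^0_{ij}$ is a finite set of letters, and
$R^k_{ij}=R^{k-1}_{ij}\cup R^{k-1}_{ik}(R^{k-1}_{kk})^*R^{k-1}_{kj}$,
so all these sets are rational.
The union of the $R^n_{1j}$ with $j$ accepting is $K-\{\varepsilon\}$.
Hence this language and $K$ are rational.
\end{proof}

\section{The derivative automaton}\label{appendix:derivatives}

This appendix is not needed for Theorem~\ref{theorem:main}.
It reproves two facts about the particular construction of~\cite{kblsz17}: the automaton of derivatives is sound, and its quotient is sound and bounded.

Let $\simeq$ be the least congruence on $\terms$ that makes $+$ associative, commutative and idempotent with unit $0$, and that relates $0\cdot e$, $e\cdot0$, $0\parallel e$ and $e\parallel0$ to $0$.
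These axioms hold of languages, so $e\simeq f$ implies $\sem e=\sem f$.
We extend $\simeq$ to forks componentwise; a letter of $\Sigma$ is related only to itself.
The expression $[P]$ is $1$ if $P$ holds and $0$ otherwise, and $e\star f$ is $f$ if $1\in\sem e$ and $0$ otherwise.
For $x\in\Sigma\cup\binom{\terms}2$, the \emph{derivative} $\partial_x$ is given by
\begin{gather*}
\partial_x0=\partial_x1=0,\qquad \partial_xa=[x=a],\qquad \partial_x(e+f)=\partial_xe+\partial_xf,\qquad \partial_x(e^*)=\partial_xe\cdot e^*,\\
\partial_x(e\cdot f)=\partial_xe\cdot f+e\star\partial_xf,\qquad
\partial_x(e\parallel f)=[x\simeq\mset{e,f}]+e\star\partial_xf+f\star\partial_xe,
\end{gather*}
where the summand $[x\simeq\mset{e,f}]$ is omitted when $x\in\Sigma$.
The \emph{syntactic PA} $A_\Sigma$ has states $\terms$, sink $0$ and transitions $e\act x=\partial_xe$.
A state $e$ is accepting when $1\in\sem e$.

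\subsection{Soundness}

We first note that Lemma~\ref{lemma:words} determines the languages of a PA.

\begin{lemma}\label{lemma:unique}
Let $A$ be a PA and $X:Q\to2^{\pom}$.
Define $\sigma_X$ like $\sigma_A$, with $X$ in place of $L_A$.
If $X(q)=\sigma_X(W_A(q))$ for all $q$, then $X=L_A$.
\end{lemma}
\begin{proof}
Suppose that, for all $q$, the languages $X(q)$ and $L_A(q)$ agree on pomsets with fewer than $n$ points; this is vacuous for $n=0$.
The non-empty operands of a parallel composition are both smaller than the result, so $\sigma_X(x)$ and $\sigma_A(x)$ agree on pomsets with at most $n$ points, for every letter $x$.
The same then holds for $\sigma_X(W_A(q))=X(q)$ and $\sigma_A(W_A(q))=L_A(q)$.
Induction on $n$ concludes the proof.
\end{proof}

\begin{theorem}\label{theorem:syntactic}
For every $e\in\terms$, we have $L_{A_\Sigma}(e)=\sem e$.
\end{theorem}
\begin{proof}
Define $K'_e$ like $K_e$, but with $\{\phi:\phi\simeq\mset{e,f}\}$ in place of $\{\mset{e,f}\}$.
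Since $\tau$ agrees on congruent forks, the proof of Lemma~\ref{lemma:flattening} gives $\tau(K'_e)=\sem e$.
No $\tau(x)$ contains $1$, so $\varepsilon\in K'_e$ if and only if $1\in\sem e$.
The clauses for $\partial_x$ are then exactly the rules for the quotient by $x$ of a union, concatenation or star, so induction on $e$ gives $x^{-1}K'_e=K'_{\partial_xe}$.
It follows that $W_{A_\Sigma}(e)=K'_e$, whence $\sem e=\tau(W_{A_\Sigma}(e))$.
Apply Lemma~\ref{lemma:unique} with $X=\sem{-}$, for which $\sigma_X=\tau$.
\end{proof}

\subsection{Boundedness}

Call a letter \emph{proper} unless it is a fork with a component congruent to $0$, and call a word proper if all its letters are.
Clearly $\partial_xe$ depends on $x$ only up to $\simeq$.

\begin{lemma}\label{lemma:congruence}
If $x$ is proper and $e\simeq f$, then $\partial_xe\simeq\partial_xf$.
\end{lemma}
\begin{proof}
The pairs $(e,f)$ with $e\simeq f$ and $\partial_xe\simeq\partial_xf$ form a congruence, since the tests in the clauses for $\partial_x$ respect $\simeq$.
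This congruence contains the axioms for $+$, because $\partial_x$ preserves $+$ and $0$.
It contains the other axioms because each summand in the derivative of $0\cdot e$, $e\cdot0$, $0\parallel e$ or $e\parallel0$ is congruent to $0$; for $[x\simeq\mset{0,e}]$ this uses that $x$ is proper.
\end{proof}

Write $\bar e$ for the congruence class of $e$, and likewise for letters and words.
The \emph{quotiented syntactic PA} $A_\simeq$ has these classes as states, with sink $\bar0$, and with $\bar e$ accepting when $1\in\sem e$.
Its transition $\bar e\act\bar x$ leads to the class of $\partial_xe$ if $x$ is proper, and to $\bar0$ otherwise.
This is well-defined by Lemma~\ref{lemma:congruence}.

\begin{theorem}
The PA $A_\simeq$ is bounded, and $L_{A_\simeq}(\bar e)=\sem e$ for every $e\in\terms$.
\end{theorem}
\begin{proof}
\emph{Languages.}
Put $X(\bar e)=\sem e$, so that $\sigma_X(\bar w)=\tau(w)$.
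This set is empty unless $w$ is proper, in which case $\bar w\in W_{A_\simeq}(\bar e)$ if and only if $w\in W_{A_\Sigma}(e)$.
Hence $\sigma_X(W_{A_\simeq}(\bar e))=\tau(W_{A_\Sigma}(e))=\sem e$, and Lemma~\ref{lemma:unique} applies.

\emph{Support and hierarchy.}
Let $d(e)$ be the nesting depth of $\parallel$ in $e$.
Induction on $e$ shows that $d(\partial_xe)\leq d(e)$, and that $\partial_\phi e\simeq0$ for every fork $\phi$ that is not congruent to a member of $\Delta_e$.
The second fact makes supports finite.
Order the classes by the least depth of a representative; this is a well-founded strict order.
Applied to a representative of least depth, the second fact gives (H1) and the first gives (H2).

\emph{Reach.}
Write $\partial_we$ for $e\act w$.
Every state in the reach of $\bar e$ is the class of some $\partial_we$ with $w$ proper.
We show by induction on $e$ that there are finitely many such classes, following Brzozowski~\cite{brzozowski64}.
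We may assume $w\neq\varepsilon$.
If $e$ is $0$, $1$ or $a$, then $\partial_we$ is $0$ or $1$.
For the operators, induction on $w$ using Lemma~\ref{lemma:congruence} gives
\begin{align*}
\partial_w(e+f)&\simeq\partial_we+\partial_wf, &
\partial_w(e\cdot f)&\simeq\partial_we\cdot f+\textstyle\sum_{v\in S}\partial_vf,\\
\partial_w(e\parallel f)&\simeq c+e\star\partial_wf+f\star\partial_we, &
\partial_w(e^*)&\simeq\textstyle\sum_{v\in S'}\partial_ve\cdot e^*,
\end{align*}
for some $c\in\{0,1\}$ and some sets $S$, $S'$ of suffixes of $w$.
By the induction hypothesis, the summands on the right fall into finitely many classes.
Since $+$ is associative, commutative and idempotent, so do the sums.
\end{proof}

\end{document}
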